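\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\cH{{\mathcal H}}
\def\cA{{\mathcal A}}
\def\e{\varepsilon}
\def\n{\nabla}
\def\p{\partial}
\def\sm{\setminus}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Non-minimizing thin free boundaries]{Partial regularity and compactness for non-minimizing thin one-phase free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thin, or fractional, one-phase problem has a well-developed regularity theory for minimizers. Its critical points, which arise as high activation energy limits of boundary reactions, are far less understood. Petrosyan, Shi and Sire verified the free boundary condition for such limits at nondegenerate points having a normal, but the size of the remaining part of the free boundary was unknown.

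We settle this question in all dimensions $n$ and for all orders $s\in(0,1)$. The free boundary of every variational solution is a $C^{1,\gamma}$ hypersurface, on which the free boundary condition holds, outside a closed countably $(n-2)$-rectifiable set. The dimension $n-2$ is optimal. For $s<1/2$ there are no degenerate points, and the free boundary has locally finite $\cH^{n-1}$-measure. The proof starts from the frequency formula at points of highest density that Kriventsov and Weiss used for the Bernoulli problem.

The results apply to all limits of the singular perturbation problem, with no assumption of minimality, stability or nondegeneracy.
\end{abstract}
\maketitle

\section{Introduction}

The thin one-phase problem was introduced by Caffarelli, Roquejoffre and Sire \cite{CRS} as the counterpart of the Bernoulli problem \cite{AC} for the fractional Laplacian. Fix $s\in(0,1)$, write $X=(x,y)\in\R^n\times\R$, and set
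\[
a=1-2s,\qquad Lu=\dvg(|y|^a\n u),\qquad U(t,y)=\Big(\frac{\sqrt{t^2+y^2}+t}{2}\Big)^s.
\]
For a function $u\ge0$ which is even in $y$, let $Z=\{x:u(x,0)=0\}$, and let $\Gamma$ be the boundary of $Z$ in $\R^n$, relative to the domain. The problem asks that $Lu=0$ outside $Z\times\{0\}$ and that
\begin{equation}\label{eq:fbc}
u(X)=U((x-x_0)\cdot\nu,y)+o(|X-x_0|^s)\qquad\text{at }x_0\in\Gamma,
\end{equation}
where $\nu$ is the normal pointing out of $Z$. Formally, solutions are the critical points of
\begin{equation}\label{eq:energy}
\int|y|^a|\n u|^2\,dX+\Lambda\,|\{x:u(x,0)>0\}|
\end{equation}
for a constant $\Lambda=\Lambda(s)>0$. Flat free boundaries of viscosity solutions are $C^{1,\gamma}$ \cite{DR,DSS}. The free boundary of a minimizer has finite measure and is regular outside a set of dimension at most $n-3$ \cite{DS,EKPSS}. Stable cones are studied in \cite{FR}.

Critical points that are not minimizers appear in the boundary reaction problem
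\begin{equation}\label{eq:eps}
Lu_\e=0\ \text{ in }B_1\cap\{y>0\},\qquad \lim_{y\downarrow0}y^a\p_yu_\e=\frac1\e\beta\Big(\frac{u_\e}\e\Big)\ \text{ on }B_1\cap\{y=0\}.
\end{equation}
Here $\beta$ is Lipschitz, positive on $(0,1)$ and zero elsewhere, and we normalize $\int\beta=\Lambda/4$. By \cite{CS}, this covers the combustion equation for $(-\Delta)^s$. Limits of \eqref{eq:eps} are \emph{variational solutions}. These are pairs $(u,\chi)$ which are stationary under domain variations, where $\chi\ge\chi_{\{u>0\}}$ takes the place of the positivity set in \eqref{eq:energy}; see Section \ref{sec:var}. To our knowledge, the best available description of such limits is, in outline, the following.

\begin{theorem}[Petrosyan, Shi and Sire \cite{PSS}]\label{thm:pss}
A uniformly bounded family of nonnegative solutions of \eqref{eq:eps} is locally bounded in $C^{0,s}$. Every limit satisfies \eqref{eq:fbc} at those free boundary points where it is nondegenerate and its positivity set has a measure-theoretic normal.
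\end{theorem}

This leaves open whether such points make up most of $\Gamma$. It does not say whether $\Gamma$ has Lebesgue measure zero, or whether $\chi=\chi_{\{u>0\}}$. For the Bernoulli problem the corresponding questions go back to \cite{W03}. Kriventsov and Weiss \cite{KW} answered them by proving that the free boundary is rectifiable with locally finite measure.

Our main theorem answers these questions for the thin problem and gives partial regularity.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $s\in(0,1)$. Let $(u,\chi)$ be a variational solution in $B_1$ with $u(\cdot,0)\not\equiv0$. Then:
\begin{enumerate}[(i)]
\item $\chi=\chi_{\{u>0\}}$ almost everywhere.
\item $\Gamma$ is the disjoint union of a relatively open set $\Reg$ and a relatively closed set $\Sing$. The set $\Reg$ is a $C^{1,\gamma}$ hypersurface, and \eqref{eq:fbc} holds at each of its points. The set $\Sing$ is empty if $n=1$, countable if $n=2$, and countably $\cH^{n-2}$-rectifiable if $n\ge3$.
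\item The measure $Lu$ gives no mass to $\Gamma$ and is absolutely continuous on $\{y=0\}$.
\item If $s<1/2$, then $\liminf_{r\to0}r^{-s}\sup_{B_r(x)}u>0$ at every $x\in\Gamma$, and $\Gamma$ has locally finite $\cH^{n-1}$-measure. If $s\ge1/2$, both statements hold in the complement of a relatively closed set $\Sigma^H\subset\Sing$.
\end{enumerate}
\end{theorem}

Section \ref{sec:ex} shows that the dimension $n-2$ cannot be lowered and that (i) needs the hypothesis on the trace. Variational solutions of the Bernoulli problem, such as $\alpha|x_n|$, can violate the free boundary condition along a whole hypersurface. By (ii), this never happens in the thin problem. For $s\ge1/2$ we do not know whether $\cH^{n-1}(\Gamma)$ is finite near $\Sigma^H$.

The first application is a compactness theorem.

\begin{theorem}\label{thm:compact}
Let $(u_k,\chi_k)$ be variational solutions in $B_1$, with $u_k$ bounded in $C^{0,s}(B_1)$ and converging uniformly to $u$. If $u(\cdot,0)\not\equiv0$, then $(u,\chi_{\{u>0\}})$ is a variational solution and $\chi_k\to\chi_{\{u>0\}}$ in $L^1_{\rm loc}$. Moreover, the free boundaries converge locally in the Hausdorff sense.
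\end{theorem}

The second removes the extra hypotheses in Theorem \ref{thm:pss}.

\begin{theorem}\label{thm:pert}
Let $u_\e\ge0$ be uniformly bounded solutions of \eqref{eq:eps}, extended evenly, and let $u$ be a limit along a sequence $\e\to0$. Either $u(\cdot,0)\equiv0$, or $u$ satisfies (ii)--(iv) of Theorem \ref{thm:main} and, along the same sequence,
\[
\chi_\e:=\frac4\Lambda\int_0^{u_\e(\cdot,0)/\e}\beta\ \longrightarrow\ \chi_{\{u>0\}}\qquad\text{in }L^1_{\rm loc}.
\]
\end{theorem}

The key idea comes from \cite{KW}, which builds on Varvaruca and Weiss \cite{VW}. Let $\Sigma^H$ be the set of zeros of $u$ at which $\chi$ has density one. At these points Almgren's frequency becomes monotone once the missing volume is subtracted from the energy. The renormalized blow-up sequences converge a priori only weakly. As in \cite{KW}, we prove strong convergence only for those that are almost one-dimensional, and this suffices for the method of Naber and Valtorta \cite{NV}.

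The thin problem has an obstacle with no counterpart in \cite{KW}. The pair $(|y|^{2s},1)$ is a variational solution that is invariant in all $n$ horizontal directions. Stratification therefore says nothing about the free boundary points with this blow-up. We show that there are none. Subtracting a solution with zero trace adds to the energy a term linear in $u$, with the same favorable sign as the volume defect. A second monotonicity formula, of Monneau type \cite{Mo}, then bounds the mass of the trace by a higher power of itself, and an iteration makes the trace vanish. Sublinear terms of this sign are known to limit the order of vanishing in other problems \cite{ST}.

For $s<1/2$ we also use the frequency formula at points outside $\Sigma^H$ which are typical for the measure $Lu$. It confines most of that measure to a set of dimension close to $n-1<n-2s$, which is too small to carry it. The fact that $n-2s$ is not an integer is used in a related way by Millot, Sire and Wang \cite{MSW}.

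The paper is organized as follows. Section \ref{sec:prelim} contains examples, compactness, the monotonicity formula and the analysis of regular points. Section \ref{sec:freq} develops the frequency formula, and Section \ref{sec:blow} rules out the blow-ups that depend on at most one horizontal variable. The estimates of Section \ref{sec:core} are turned into rectifiability and measure bounds in Section \ref{sec:NV}. Section \ref{sec:half} treats $s<1/2$ and completes the proof of Theorem \ref{thm:main}. The applications are proved in Sections \ref{sec:comp} and \ref{sec:pert}.

\section{Notation}

We identify $\R^n$ with the \emph{thin space} $\{y=0\}$. For $x\in\R^n$, the ball $B_r(x)$ lies in $\R^{n+1}$, and $B_r'(x)=B_r(x)\cap\R^n$. We write $dm=|y|^adX$, $d\sigma=|y|^ad\cH^n$ and $\cA=B_4\sm\overline{B_2}$. Functions on $\R^{n+1}$ are even in $y$, and their $L^p$ and $H^1$ norms refer to $m$. The embeddings of $H^1(B_r)$ into $L^2(B_r)$, $L^2(\p B_r,\sigma)$ and $L^2(B_r')$ are compact. We abbreviate $U=U(x_n,y)$.

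We use the following standard facts \cite{FKS,CS,CSS,STV}. The operator $L$ satisfies the Harnack inequality, and its even solutions are smooth. Subsolutions satisfy the mean value inequality on balls centered on the thin space. A nontrivial nonnegative solution in a half-ball is locally at least $c|y|^{2s}$. If $Lh=0$ off the thin space and $h$ has zero trace, then
\begin{equation}\label{eq:odd}
h=g|y|^{2s},\qquad Lh=4s\,g(x,0)\,dx\ \text{ on }\R^n,
\end{equation}
where $g$ is smooth, with interior estimates in terms of $\|h\|_{L^1}$. The Poisson extension is
\[
\mathcal Pf(X)=C_{n,s}\int_{\R^n}\frac{|y|^{2s}f(z)}{|X-z|^{n+2s}}\,dz .
\]

A smooth compactly supported vector field $\xi=(\xi',\xi_y)$ is \emph{admissible} if $\xi_y=0$ on the thin space. For such a field we put
\[
S(f;\xi)=\int\Big(|\n f|^2\big(\dvg\xi+a\,\xi_y/y\big)-2\n f\cdot D\xi\,\n f\Big)dm .
\]
Integration by parts gives $S(f;\xi)=0$ if, near the support of $\xi$, the function $f$ solves $Lf=0$ or is as in \eqref{eq:odd}.

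\section{Preliminaries}\label{sec:prelim}

\subsection{Examples}\label{sec:ex}
The following examples use the definition in Section \ref{sec:var}.
\begin{itemize}
\item In polar coordinates $(r,\phi)$ of the $(x_n,y)$-plane we have $U=r^s\cos^{2s}(\phi/2)$ and $2U_r\p_nU-|\n U|^2\cos\phi=|\n U|^2$. Integrating by parts outside a thin cylinder around $\{r=0\}$ gives
\begin{equation}\label{eq:U}
S(U;\xi)=\Lambda\int_{\{x_n=y=0\}}\xi_n\,d\cH^{n-1},\qquad \Lambda:=\int_{\mathbb S^1}|y|^a|\n U|^2\,d\phi>0 .
\end{equation}
This defines $\Lambda$. If $\alpha>0$ and $(\alpha U,\chi)$ is a variational solution, then $\chi-\alpha^2\chi_{\{x_n>0\}}$ is constant. Hence $\alpha=1$ and $\chi=\chi_{\{x_n>0\}}$.

\item Both $(|y|^{2s},0)$ and $(|y|^{2s},1)$ are variational solutions.

\item Let $n=2$ and $t>0$. Let $u_t$ be the positive homogeneous solution in the complement of $\{y=0,\ |x_2|\le t|x_1|\}$ that vanishes on this set. It is given by a first eigenfunction on the sphere, and its degree is continuous in $t$. The degree tends to $2s$ as $t\to\infty$ and to $\max\{0,2s-1\}<s$ as $t\to0$. So it equals $s$ for some $t$. By the boundary Harnack principle, $u_t$ then behaves like $\alpha U$ along each of the four boundary rays. Homogeneity and symmetry make $\alpha$ the same at all their points. The computation \eqref{eq:U} shows that $u_t/\alpha$ is a variational solution; the origin contributes nothing, because the energy in $B_r$ is $O(r^2)$. The origin is a singular point, and adding variables gives $\Sing=\R^{n-2}$.
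\end{itemize}

\subsection{Variational solutions}\label{sec:var}
A pair $(u,\chi)$ is a \emph{variational solution} in a ball $B$ centered on the thin space if:
\begin{enumerate}
\item $u\in C^{0,s}_{\rm loc}(B)\cap H^1_{\rm loc}(B)$ is nonnegative, and $Lu=0$ in $B\sm Z$.
\item $\chi:B'\to\{0,1\}$ is measurable, and $\chi\ge\chi_{\{u>0\}}$ a.e.\ on $B'$.
\item For every admissible $\xi$ supported in $B$,
\begin{equation}\label{eq:inner}
S(u;\xi)+\Lambda\int_{\R^n}\chi\,\dvg_x\xi'\,dx=0 .
\end{equation}
\end{enumerate}
The class is invariant under $u\mapsto r^{-s}u(x+r\,\cdot)$, $\chi\mapsto\chi(x+r\,\cdot)$. The H\"older condition corresponds to the Lipschitz condition in \cite{KW}, which has since been weakened in \cite{DHN,Re}.

The functions $(u-t)_+$ are subsolutions for $t>0$. Thus $Lu$ is a nonnegative measure supported on $Z$, and
\begin{equation}\label{eq:outer}
\int\n u\cdot\n(\psi u)\,dm=0\qquad\text{for all }\psi\in C_c^{0,1}(B).
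\end{equation}
By \eqref{eq:odd} and \eqref{eq:inner}, $\chi$ is locally constant in the interior of $Z$.

The next lemma is stated so that it also covers \eqref{eq:eps}.

\begin{lemma}\label{lem:cpt}
Let $0\le\e_k\to0$, and let $u_k\ge0$ be locally bounded in $C^{0,s}(B)$. Suppose that $Lu_k$ is a nonnegative measure supported in $\{y=0,\ u_k\le\e_k\}$, and that $(u_k,\chi_k)$ satisfies \eqref{eq:inner} with $0\le\chi_k\le1$. If $\e_k>0$, suppose also that $[\chi_k]_{C^{0,s}}\le C/\e_k$ locally. Then, along a subsequence, $u_k$ converges locally uniformly and strongly in $H^1_{\rm loc}$, and $\chi_k$ converges in $L^1_{\rm loc}$.
\end{lemma}

In particular, variational solutions with uniform H\"older bounds are compact.

\begin{proof}
We work on a compact subset and drop the index $k$. The energy of $u$ and the mass of $Lu$ are bounded, since $u$ is a bounded subsolution. Testing with $\psi^2(t-u)_+$ for a cutoff $\psi$ gives $\int_{\{u<t\}}|\n u|^2dm\le Ct$. If $u(X)\ge t\ge2\e$, then $Lu=0$ within distance $ct^{1/s}$ of $X$, so $|\n u(X)|\le Ct^{1-1/s}$. The choice $t=\delta^{s/2}+2\e$ yields
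\[
\int_{\{|y|<2\delta\}}|\n u|^2dm\le C(\delta^{\kappa}+\e),\qquad\kappa=\min\{s/2,1-s\}.
\]
Together with interior estimates off the thin space, this gives strong convergence of $u_k$.

Let $\varphi_\delta$ be a standard mollifier on $\R^n$. We can write $\varphi_\delta-\varphi_{\delta/2}=\dvg\zeta_\delta$, with $\zeta_\delta$ supported in $B_\delta'$ and $|\zeta_\delta|+\delta|D\zeta_\delta|\le C\delta^{1-n}$. Use $\xi=(\zeta_\delta(x-z)\psi(y/\delta),0)$ in \eqref{eq:inner}, where $\psi(0)=1$. This gives
\[
|\chi*\varphi_\delta-\chi*\varphi_{\delta/2}|(z)\le C\delta^{-n}\int_{B_{2\delta}(z)}|\n u|^2dm .
\]
The $L^1$ norm of the left side is therefore at most $C(\delta^\kappa+\e)$. Sum over the dyadic scales down to $\e^{2/s}$, and use the H\"older bound for $\chi$ at that scale if $\e>0$. We obtain $\|\chi-\chi*\varphi_\delta\|_{L^1}\le C(\delta^\kappa+\sqrt\e)$, which implies compactness in $L^1$.
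\end{proof}

\subsection{The monotonicity formula}
For $x$ in the thin space, define
\begin{gather*}
D_x(r)=r^{2s-n}\int_{B_r(x)}|\n u|^2dm,\qquad H_x(r)=r^{-n-a}\int_{\p B_r(x)}u^2d\sigma,\\
K_x(r)=\Lambda r^{2s-n}\int_{B_r'(x)}(1-\chi),\qquad P_x(r;t)=r^{-n-a}\int_{\p B_r(x)}\big((X-x)\cdot\n u-tu\big)^2d\sigma .
\end{gather*}
Use radial cutoffs in \eqref{eq:outer}, and radial multiples of $X-x$ in \eqref{eq:inner}. For a.e.\ $r$ we get
\begin{equation}\label{eq:ids}
rH'=2D,\qquad r(D-K)'=2P(r;0)-2sK,\qquad P(r;t)=P(r;0)-2tD+t^2H .
\end{equation}
These identities give the Weiss-type formula of \cite{Al,PSS}, up to an additive constant:
\begin{equation}\label{eq:weiss}
M_x(r):=r^{-2s}\big(D_x-K_x-sH_x\big)(r),\qquad rM_x'(r)=2r^{-2s}P_x(r;s).
\end{equation}

\begin{proposition}\label{prop:density}
Let $x\in Z$. Every limit of $r^{-s}u(x+r\,\cdot)$ as $r\to0$ is homogeneous of degree $s$. The Lebesgue density $\theta(x)$ of $\chi$ exists, and $M_x(0+)=-\Lambda|B_1'|(1-\theta(x))$. The density is upper semicontinuous on $Z$, also along convergent sequences of solutions with uniform H\"older bounds. On $\Gamma$ we have $\theta\ge1/2$. If $0<\theta(x)<1$, then $\liminf_{r\to0}r^{-2s}H_x(r)>0$.
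\end{proposition}

\begin{proof}
The H\"older bound and Caccioppoli's inequality show that $M_x$ is bounded. By Lemma \ref{lem:cpt}, a blow-up limit $(u_0,\chi_0)$ is a variational solution with constant $M_0$. So $u_0$ is homogeneous, and $D_0=sH_0$ by \eqref{eq:ids}. This proves the formula for $M_x(0+)$ along every subsequence. Semicontinuity follows because $M_x(0+)=\inf_rM_x(r)$.

The points of $\Gamma$ touched by a thin ball contained in $\{u>0\}$ are dense in $\Gamma$. They satisfy $\theta\ge1/2$, and by semicontinuity so do all points of $\Gamma$. Finally, if $u_0=0$, then $\chi_0$ is constant and $\theta(x)\in\{0,1\}$.
\end{proof}

The \emph{set of highest density} is the relatively closed set $\Sigma^H=\{x\in Z:\theta(x)=1\}$.

\subsection{Analysis of regular points}

\begin{lemma}\label{lem:ode}
Let $v=v(x_n,y)\in H^1_{\rm loc}$ be nonnegative, nontrivial and homogeneous of degree $N\ge s$. Suppose that $Lv=0$ for $y\ne0$, and that $Lv$ is a measure with $v\,Lv=0$ for $x_n\neq0$. Then $v$ is a multiple of $|y|^{2s}$ or of $U(\pm x_n,y)$.
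\end{lemma}

\begin{proof}
Write $v=r^Nf(\phi)$. On $(0,\pi)$, the function $f$ is a positive solution of
\[
(\sin^a\phi\,f')'+N(N+a)\sin^a\phi\,f=0 .
\]
At each end it satisfies the Dirichlet or the weighted Neumann condition, so it is the corresponding first eigenfunction. Two Neumann conditions would give $N(N+a)=0$, which is impossible for $N\ge s$. In the other cases the first eigenfunctions are the angular parts of $|y|^{2s}$ and $U(\pm x_n,y)$.
\end{proof}

We use the flatness theorem of De Silva, Savin and Sire \cite{DSS}, proved in \cite{DR} for $s=1/2$. \emph{There are $\bar\e,\gamma>0$, depending on $n$ and $s$, with the following property. Suppose that a viscosity solution in $B_3$ satisfies $|u-U|\le\bar\e$, and that $\{x_n\le-\bar\e\}\subset Z\subset\{x_n\le\bar\e\}$ in $B_3'$. Then $\Gamma\cap B_1'$ is a $C^{1,\gamma}$ graph with norm at most $C(n,s)$.} A viscosity solution is one that cannot be touched at a free boundary point, from below or above, by a strict comparison subsolution or supersolution with $C^2$ free boundary.

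\begin{proposition}\label{prop:flat}
Let $(u_k,\chi_k)$ be variational solutions in $B_4$ with uniform H\"older bounds, and suppose that $u_k\to U$. For large $k$, the set $\Gamma(u_k)\cap B_1'$ is a $C^{1,\gamma}$ graph with norm at most $C(n,s)$, and \eqref{eq:fbc} holds on it.
\end{proposition}

\begin{proof}
By \eqref{eq:U}, $\chi_k\to\chi_{\{x_n>0\}}$. Proposition \ref{prop:density} shows that for large $k$ the set $\Sigma^H(u_k)$ misses $B_3'$, and that $\Gamma(u_k)\cap B_3'$ approaches $\{x_n=0\}$. So the flatness hypothesis holds. It remains to verify the viscosity property.

Let $x_0\in\Gamma(u_k)\cap B_3'$ have a tangent ball on one side, and rotate so that $\nu=e_n$. Any blow-up $u_0$ at $x_0$ is nontrivial. It satisfies either $Lu_0=0$ on $\{x_n>0\}$, or $u_0(\cdot,0)=0$ on $\{x_n<0\}$. Since $u_0$ and $U$ have the same degree, Green's identity gives
\[
\int_{B_1'}U\,d(Lu_0)=\int_{B_1'}u_0\,d(LU).
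\]
Each of the two alternatives therefore implies the other. Simplicity of the first eigenvalue on the slit sphere gives $u_0=\alpha U$, and $\alpha=1$ by \eqref{eq:U}. Thus \eqref{eq:fbc} holds at $x_0$.

A comparison function touching $u_k$ at $x_0$ supplies such a ball. By Hopf's lemma in its slit domain, its coefficient of $U$ at $x_0$ is less than $1$ if it touches from below, and greater than $1$ if it touches from above. This contradicts the definition of a comparison subsolution or supersolution. So the flatness theorem applies. At every point of the resulting graph both alternatives above hold, which gives \eqref{eq:fbc}.
\end{proof}

Let $\Reg$ be the set of points of $\Gamma$ at which some blow-up is a rotation of $U$, and let $\Sing=\Gamma\sm\Reg$. By Proposition \ref{prop:flat}, $\Reg$ has the properties stated in Theorem \ref{thm:main}.

\section{The frequency formula}\label{sec:freq}

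From now on $(u,\chi)$ is a variational solution in $B_1$ with $u\not\equiv0$. Then $u>0$ off the thin space, so $H_x>0$. Following \cite{KW}, we set
\[
N_x=\frac{D_x-K_x}{H_x},\qquad V_x=\frac{K_x}{H_x},\qquad A_x=N_x+V_x,\qquad v_{x,r}=\frac{u(x+r\,\cdot)}{\sqrt{H_x(r)}} .
\]
The function $v_{x,r}$ satisfies \eqref{eq:inner} with another positive constant in place of $\Lambda$. When we compute $K$, $N$ and $V$ for it, we use that constant.

\begin{lemma}\label{lem:freq}
At every point of the thin space and for a.e.\ $r$,
\begin{equation}\label{eq:freq}
rN'=\frac{2P(r;N)}H+2V(N-s)=\frac{2P(r;A)}H+2V(A-s).
\end{equation}
Moreover, $P(r;t)=P(r;A)+(A-t)^2H$ for every $t$.
\end{lemma}

\begin{proof}
By \eqref{eq:ids}, $P(r;t)/H=P(r;0)/H-2tA+t^2$ and $rN'=2P(r;0)/H-2sV-2NA$. Both claims follow by substitution.
\end{proof}

\begin{lemma}\label{lem:high}
Let $x\in\Sigma^H$. Then $N_x$ is nondecreasing, $V_x(r)\to0$ as $r\to0$, and $N:=N_x(0+)$ lies in $[s,2s]$. The function $x\mapsto N_x(0+)$ is upper semicontinuous on $\Sigma^H$.

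Every sequence $r_k\to0$ has a subsequence along which $v_k=v_{x,r_k}$ converges weakly in $H^1_{\rm loc}$. The limit $v$ is nontrivial, nonnegative and homogeneous of degree $N$. The measure $Lv$ is nonnegative and supported on the thin space. Finally, $X\cdot\n v_k\to Nv$ strongly in $L^2_{\rm loc}(\R^{n+1}\sm\{0\})$.
\end{lemma}

\begin{proof}
Since $M_x\ge M_x(0+)=0$, we have $N_x\ge s$. Lemma \ref{lem:freq} then gives $rN_x'\ge2V_x^2$. This proves monotonicity and semicontinuity, and shows that $\int_0V_x^2\,dr/r<\infty$. From $r(\log H_x)'=2N_x+2V_x$ we get
\[
H_x(Rr)/H_x(r)\to R^{2N}\qquad\text{as }r\to0,\text{ for each }R>0.
\]
For $\rho\in[r,2r]$ we have $K_x(r)\le CK_x(\rho)$, and hence $V_x(r)\le CV_x(\rho)$. Therefore $V_x(r)\to0$. The bound $u\ge c|y|^{2s}$ gives $H_x(r)\ge cr^{4s}$, so $N\le2s$.

It follows that $v_k$ is bounded in $H^1(B_R)$ for each $R$, and that a weak limit has $\int_{\p B_1}v^2d\sigma=1$. Integrating \eqref{eq:freq} between $r_k/R$ and $Rr_k$ shows that $X\cdot\n v_k-Nv_k\to0$ in $L^2(B_R\sm B_{1/R})$. The remaining properties pass to weak limits.
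\end{proof}

\section{Analysis of frequency blow-ups}\label{sec:blow}

\subsection{Points of maximal frequency}

\begin{theorem}\label{thm:top}
If $x\in\Sigma^H$ and $N_x(0+)=2s$, then $x$ is an interior point of $Z$.
\end{theorem}

\begin{proof}
\emph{Step 1: normalization.} Take $x=0$, and let $v$ be a limit as in Lemma \ref{lem:high}. Green's identity for $v$ and $|y|^{2s}$, which have the same degree, gives $\int_{B_1'}v=0$. By \eqref{eq:odd}, $v$ is a constant multiple of $|y|^{2s}$. Also $r^{-4s}H_0(r)$ is nondecreasing. Consequently, as $\rho\to0$,
\begin{equation}\label{eq:small}
H_0(\rho)=O(\rho^{4s}),\qquad\int_{B_\rho'}u=o(\rho^{n+2s}),\qquad\int_{B_\rho'}(1-\chi)=o(\rho^{n+2s}).
\end{equation}
We replace $u$ by a multiple of $v_{0,r}$ with $r$ small. This changes $\Lambda$ to some $\Lambda'>0$, and our estimates will not depend on $\Lambda'$. We may then assume, for any given $\e>0$, that
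\[
\big\|u-|y|^{2s}\big\|_{L^1(B_4)}+\int_{B_4'}u\le\e .
\]

\emph{Step 2: a second monotonicity formula.} Let $R_0\le2$. Suppose that $u=h+w$ in $B_{R_0}$, where $h=g|y|^{2s}$ is as in \eqref{eq:odd} and $\|g-1\|_{C^1}\le1/10$. Put $b=4sg(\cdot,0)$ and
\[
f(\rho)=\rho^{-n-2s}\int_{B_\rho'}bu,\qquad G(\rho)=\rho^{-n-1-2s}\int_{\p B_\rho}w^2d\sigma .
\]
We claim that
\begin{equation}\label{eq:monneau}
\int_0^Rf(\rho)\frac{d\rho}\rho\le G(R)\qquad\text{for }R<R_0 .
\end{equation}

The trace of $w$ is $u$, and $Lw=Lu-b\,dx$. Hence
\begin{equation}\label{eq:outerw}
\int_{B_\rho}|\n w|^2dm=\int_{\p B_\rho}ww_r\,d\sigma+\int_{B_\rho'}bu .
\end{equation}
For a smooth function $\tilde w$ and an admissible $\xi$, integration by parts gives
\[
S(h+\tilde w;\xi)=S(\tilde w;\xi)-2\int\n(\xi\cdot\n h)\cdot\n\tilde w\,dm-2\int_{\R^n}\tilde w\dvg_x(b\xi').
\]
By density this holds for $\tilde w=w$. The middle term then vanishes, because $\xi\cdot\n h\in H^1$ has zero trace. So \eqref{eq:inner} becomes
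\begin{equation}\label{eq:innerw}
S(w;\xi)=2\int_{\R^n}u\dvg_x(b\xi')+\Lambda'\int_{\R^n}(1-\chi)\dvg_x\xi' .
\end{equation}
Set
\[
k(\rho)=\Lambda'\int_{B_\rho'}(1-\chi),\qquad E(\rho)=\int_{B_\rho}|\n w|^2dm-2\int_{B_\rho'}bu-k(\rho).
\]
Radial fields in \eqref{eq:innerw}, together with \eqref{eq:outerw}, give
\[
\rho E'-(n+2s)E=\int_{\p B_\rho}\big(2\rho w_r^2-4s\,ww_r\big)d\sigma+2sk-2\int_{B_\rho'}u\,x\cdot\n b .
\]
Let $W=\rho^{-n-2s}E-2sG$. Since $|\n b|\le b/8$, we obtain
\begin{align}
W'&=\rho^{-n-1-2s}\Big(\frac2\rho\int_{\p B_\rho}(\rho w_r-2sw)^2d\sigma+2sk-2\int_{B_\rho'}u\,x\cdot\n b\Big)\ge-\frac f4,\label{eq:W}\\
\frac\rho2G'&=W+f+\rho^{-n-2s}k.\label{eq:G}
\end{align}
By \eqref{eq:small}, $G$ is bounded near $0$ and the last two terms of \eqref{eq:G} tend to zero. Thus $\limsup_{\rho\to0}W\ge0$, and \eqref{eq:W} gives $W(\rho)\ge-\frac14\int_0^\rho f$. Dividing \eqref{eq:G} by $\rho$ and integrating, we find
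\[
\int_0^Rf\,\frac{d\rho}\rho\le\frac12G(R)+\frac14\int_0^Rf(\rho)\log\frac R\rho\,d\rho<\infty .
\]
As $\log(R/\rho)\le2/\rho$, the last integral can be absorbed. This proves \eqref{eq:monneau}.

\emph{Step 3: iteration.} For $j\ge0$, let
\[
r_j=1+2^{-j},\qquad\delta_j=2^{-j-3},\qquad J_j=\int_{B_{r_j}'}u .
\]
Choose cutoffs $0\le\psi_j\le1$ supported in $B'_{r_j}$ and equal to $1$ on $B'_{r_{j+1}+3\delta_j}$. Let $w_j=\mathcal P(\psi_ju)$, and write $u-w_j=g_j|y|^{2s}$ in $B_{r_{j+1}+2\delta_j}$.

To estimate $g_j$, take a cutoff $\psi$ supported in $B_4'$ and equal to $1$ on $B_3'$. Apply \eqref{eq:odd} to $u-|y|^{2s}-\mathcal P(\psi u)$, and use the explicit kernel for $\mathcal P((\psi-\psi_j)u)$. This gives
\[
\|g_j-1\|_{C^1}\le C\e+C\sum_{i\le j}2^{(n+3)i}J_i .
\]
We prove by induction that $J_i\le\e T^{1-i}$, where $T\ge2^{n+4}$ is a large constant. This holds for $i=0,1$. Suppose it holds for all $i\le j$, with $j\ge1$. If $\e T$ is small, Step 2 applies to $w_i$ for each $i\le j$.

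Every horizontal slice of $w_i$ has integral at most $J_i$. For $z\in B'_{r_{i+1}}$ and $\rho\le\delta_i$, the mean value inequality therefore gives $u(z)\le C\rho^{2s}+C\rho^{-n}J_i$. Taking $i=j-1$ and $\rho=\delta_iJ_i^{1/(n+2s)}$, we get
\[
\sup w_j\le\sup_{B'_{r_j}}u\le C\delta_j^{-n}J_{j-1}^{\kappa},\qquad\kappa=\frac{2s}{n+2s}.
\]
Now average \eqref{eq:monneau} over $R\in(r_{j+1}+\delta_j,\ r_{j+1}+2\delta_j)$:
\[
J_{j+1}\le C\delta_j^{-2}\int_{B_2}w_j^2\,dm\le C\delta_j^{-2}J_j\sup w_j\le C_1^{\,j}J_jJ_{j-1}^\kappa ,
\]
with $C_1=C_1(n,s)$. The induction closes if $T^\kappa\ge C_1$ and $\e^\kappa T^{1+2\kappa}\le1$. Hence $J_j\to0$, and $u=0$ on $B_1'$.
\end{proof}

\begin{corollary}\label{cor:top}
Suppose that $u(\cdot,0)\not\equiv0$. Then $N_x(0+)<2s$ on $\Sigma^H$, and $\chi=0$ in the interior of $Z$. In particular $\Sigma^H\subset\Sing$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:high}, the set $\{x\in\Sigma^H:N_x(0+)=2s\}$ is closed in $B_1'$. By Theorem \ref{thm:top} and \eqref{eq:odd}, it is the union of the components of the interior of $Z$ on which $\chi=1$. So it is also open. It is not all of $B_1'$, and hence it is empty.
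\end{proof}

We assume $u(\cdot,0)\not\equiv0$ until the end of Section \ref{sec:half}.

\subsection{Almost one-dimensional blow-ups}

\begin{lemma}\label{lem:vertical}
Suppose that $f_k\rightharpoonup f$ in $H^1$ of an open set, that $Lf_k=0$ for $y\neq0$, and that $\n_xf_k\to\n_xf$ in $L^2_{\rm loc}$. Then $f_k\to f$ in $H^1_{\rm loc}$.
\end{lemma}

\begin{proof}
By linearity we may take $f=0$. Let $\xi=\psi\,y\,e_{n+1}$ for a cutoff $\psi$. Cutting $\xi$ off in $\{|y|<t\}$ keeps its derivatives bounded as $t\to0$, so $S(f_k;\xi)=0$. This means that
\[
2s\int\psi|\p_yf_k|^2dm\le(2-2s)\int\psi|\n_xf_k|^2dm+C\int|y||\n\psi||\n f_k|^2dm .
\]
The last term tends to zero, because the energies are bounded and the convergence is smooth off the thin space.
\end{proof}

The next theorem is the analogue of the classification in \cite[Section 5]{KW}.

\begin{theorem}\label{thm:oneD}
Let $x\in\Gamma$, $r_k\to0$ and $v_k=v_{x,r_k}$. If $\p_iv_k\to0$ in $L^2(\cA)$ for all $i<n$, then $x\in\Reg$.
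\end{theorem}

\begin{proof}
If $x\notin\Sigma^H$, a subsequence of $r_k^{-s}u(x+r_k\cdot)$ converges to a nontrivial homogeneous variational solution that depends only on $(x_n,y)$. By Lemma \ref{lem:ode} and \eqref{eq:U}, it is $U(\pm x_n,y)$.

Suppose that $x\in\Sigma^H$, and let $v$ be a limit as in Lemma \ref{lem:high}. By homogeneity, $v=v(x_n,y)$ everywhere. In
\[
x_n\p_nv_k=X\cdot\n v_k-\sum_{i<n}x_i\p_iv_k-y\,\p_yv_k,
\]
each term on the right converges strongly in $L^2(\cA)$. Lemma \ref{lem:vertical} then gives strong local $H^1$ convergence in $\cA\cap\{x_n\ne0\}$. Passing to the limit in \eqref{eq:outer} shows that $v\,Lv=0$ there, and by homogeneity for all $x_n\ne0$. By Lemma \ref{lem:ode} and Corollary \ref{cor:top}, $v=\alpha U(\pm x_n,y)$ with $\alpha>0$.

This function satisfies \eqref{eq:outer} in the whole space. For every cutoff $\psi$ it follows that
\[
\int\psi|\n v_k|^2dm=-\int v_k\n v_k\cdot\n\ps(X)\,dm\ \to\ -\int v\n v\cdot\n\psi\,dm=\int\psi|\n v|^2dm .
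\]
So $v_k\to v$ strongly in $H^1_{\rm loc}(\R^{n+1})$. Since $V_x(r)\to0$, the limit of \eqref{eq:inner} is $S(v;\xi)=0$. This contradicts \eqref{eq:U}.
\end{proof}

\section{Core estimates}\label{sec:core}

For $e\in\R^n$, define
\[
Q_{x,r}(e)=\min_{t\in\R}\int_{\cA}(\p_ev_{x,r}-t\,v_{x,r})^2dm .
\]
This is a quadratic form, being the squared norm of an orthogonal projection of $\p_ev_{x,r}$. Write $z-x=(X-x)-(X-z)$. For all $z\in B_r'(x)$ and $t,t'\in\R$ we obtain
\begin{equation}\label{eq:twopoint}
Q_{x,r}\Big(\frac{z-x}r\Big)\le\frac C{H_x(r)}\int_r^{5r}\big(P_x(\rho;t)+P_z(\rho;t')\big)\frac{d\rho}\rho .
\end{equation}
The minimum over $t$ costs nothing in blow-up arguments: if $v$ is nontrivial and homogeneous and $\p_ev=tv$, then comparison of degrees gives $t=0$.

Split $\Sing$ into the two \emph{classes} $\Sigma^H$ and $\Sing\sm\Sigma^H$. Put $\omega(z,r)=N_z(5r)-N_z(r)$ on the first, and $\omega(z,r)=M_z(5r)-M_z(r)$ on the second.

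\begin{proposition}[Subspace approximation]\label{prop:subspace}
If $n=1$, then $\Sing$ is empty. If $n\ge2$ and $x\in\Sing$, there are $C(x),r(x)>0$ with the following property. For each $r<r(x)$ there is an $(n-2)$-plane $\Pi$ through $x$ such that
\[
\dist^2(z,\Pi)\le C(x)\,r^2\big(\omega(x,r)+\omega(z,r)\big)
\]
for all $z\in B_r'(x)$ in the same class as $x$.
\end{proposition}

\begin{proof}
For $n=1$ the hypothesis of Theorem \ref{thm:oneD} is vacuous. Let $n\ge2$. We claim that the two largest eigenvalues of $Q_{x,r}$ are bounded below for small $r$. Otherwise, after a rotation, $Q_{x,r_k}(e_i)\to0$ for all $i<n$ along a sequence $r_k\to0$. The minimizing values of $t$ are bounded, and they tend to zero because blow-up limits are homogeneous. Theorem \ref{thm:oneD} would then give $x\in\Reg$.

Let $\Pi$ be parallel to the remaining $n-2$ eigenvectors. It remains to bound the right side of \eqref{eq:twopoint}. Outside $\Sigma^H$, take $t=t'=s$ and use \eqref{eq:weiss} together with $H_x(r)\ge c(x)r^{2s}$. On $\Sigma^H$, take $t=N_x(r)$ and $t'=N_z(r)$. By \eqref{eq:freq},
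\[
\int_r^{5r}P_z(\rho;t')\frac{d\rho}\rho\le CH_z(5r)\big(\omega(z,r)+\omega(z,r)^2\big),
\]
and likewise at $x$. Here $\omega$ is locally bounded, and $H_z(5r)\le CH_x(7r)\le C(x)H_x(r)$.
\end{proof}

We also need the covering argument of Cheeger and Naber \cite{CN}.

\begin{lemma}\label{lem:cover}
Let $r_i=r_0\vartheta^i$ with $\vartheta\in(0,1)$, let $E\subset B_1'$, and let $d\in\{0,\dots,n\}$. Suppose that for each $x\in E$ all but at most $\ell$ of the indices $0\le i<j$ are marked \emph{good}. Suppose also that whenever $i$ is good for $x$, the points of $E\cap B'_{r_i}(x)$ for which $i$ is good lie within distance $r_{i+1}$ of a $d$-plane. Then $E$ is covered by at most
\[
C_0\,r_0^{-n}\,C_0^{\,j}\,\vartheta^{-dj-n\ell}
\]
balls of radius $r_j$ centered in $E$, where $C_0=C_0(n)$.
\end{lemma}

\begin{proof}
Split $E$ into at most $2^j$ subsets according to which indices are good, and cover each subset by induction on $i$. A ball of radius $r_i$ is replaced by $C(n)\vartheta^{-d}$ balls of radius $r_{i+1}$ at a good index, and by $C(n)\vartheta^{-n}$ such balls otherwise.
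\end{proof}

\section{The Naber--Valtorta procedure}\label{sec:NV}

We carry out the scheme of \cite{NV} with the help of two rectifiability criteria. For a finite measure $\lambda$ on $\R^n$ and an integer $1\le d<n$, let
\[
\beta_\lambda^2(x,r)=\inf_\Pi\ r^{-d-2}\int_{B_r'(x)}\dist^2(z,\Pi)\,d\lambda(z),
\]
where $\Pi$ ranges over affine $d$-planes.
\begin{itemize}
\item (Azzam and Tolsa \cite{AT}.) Let $\lambda$ be the restriction of $\cH^d$ to a compact set $F$ with $\cH^d(F)<\infty$. If $\int_0^1\beta_\lambda^2(x,r)\,dr/r<\infty$ for $\lambda$-a.e.\ $x$, then $F$ is countably $\cH^d$-rectifiable.
\item (De Lellis and Fleschler \cite{DF}.) A Borel set is countably $\cH^d$-rectifiable if all its closed subsets of finite $\cH^d$-measure are.
\end{itemize}

\begin{theorem}\label{thm:rect}
The set $\Sing$ is countable if $n=2$, and countably $\cH^{n-2}$-rectifiable if $n\ge3$.
\end{theorem}

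\begin{proof}
We treat the two classes separately. Let $n=2$, so that $\Pi=\{x\}$ in Proposition \ref{prop:subspace}. For $i,l\in\mathbb N$, consider the points $x$ of one class such that $C(x)\le i$, $r(x)\ge1/l$, and $\omega(x,r)\le1/(10i)$ for all $r<1/l$. By the proposition, two such points are at distance at least $1/(2l)$. These finite sets exhaust the class.

Let $n\ge3$ and $d=n-2$. Let $F$ be a compact subset of one class with $\cH^d(F)<\infty$, and let $\lambda$ be the restriction of $\cH^d$ to $F$. After splitting $F$ into countably many compact pieces and a null set, we may assume that $\lambda(B_r'(x))\le Cr^d$ for all $x$ and $r$. By monotonicity, $\int_0^{r_0}\omega(z,r)\,dr/r$ is bounded on $F$ if $r_0$ is small. Fubini's theorem gives
\[
\int\int_0^{r_0}r^{-d}\int_{B_r'(x)}\big(\omega(x,r)+\omega(z,r)\big)d\lambda(z)\frac{dr}r\,d\lambda(x)\le C\int\int_0^{r_0}\omega(z,r)\frac{dr}r\,d\lambda(z)<\infty .
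\]
By Proposition \ref{prop:subspace}, $\int_0^1\beta_\lambda^2(x,r)\,dr/r$ is finite $\lambda$-a.e. The two criteria complete the proof.
\end{proof}

\begin{theorem}\label{thm:measure}
The measure $\cH^{n-1}$ of $\Gamma$ is locally finite in $B_1'\sm\Sigma^H$.
\end{theorem}

\begin{proof}
We may assume $n\ge2$. Let $F\subset\Gamma\sm\Sigma^H$ be compact. There are $r_0,\eta>0$ such that
\[
-\Lambda|B_1'|/2\le M_x(r)\le-\eta\qquad\text{for }x\in F,\ r\le9r_0 .
\]
We claim that there are $\tau_0,c,C_2>0$ with the following property. If $x\in F$, $r\le r_0$ and $M_x(8r)-M_x(\tau_0r)\le\tau_0$, then at least one of these statements holds:
\begin{enumerate}[(a)]
\item $\cH^{n-1}(\Gamma\cap B_r'(x))\le C_2r^{n-1}$.
\item $H_x(r)\ge cr^{2s}$, and the two largest eigenvalues of $Q_{x,r}$ are at least $c$.
\end{enumerate}
Indeed, a rescaled sequence of counterexamples converges to a variational solution that is homogeneous in $B_8$. Its density at the origin lies in $[1/2,1)$, so it is nontrivial. The failure of (b) makes it depend on only one horizontal variable. By Lemma \ref{lem:ode} and \eqref{eq:U}, it is a rotation of $U$. Proposition \ref{prop:flat} then gives (a), a contradiction.

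Fix $\vartheta<1/C_0$, and let $E_j$ be the set of $x\in F$ for which (a) fails at $r=r_i$ for all $i<j$. Call $i$ good for $x$ if $M_x(8r_i)-M_x(\tau r_i)\le\tau$. For small $\tau\le\tau_0$, statement (b), \eqref{eq:twopoint} and \eqref{eq:weiss} show that Lemma \ref{lem:cover} applies to each subset of $E_j$, with $d=n-2$. By monotonicity, $\ell$ does not depend on $j$. Thus $\bigcap_jE_j$ is $\cH^{n-1}$-null. At the points of $E_j\sm E_{j+1}$, statement (a) holds with $r=r_j$, so
\[
\cH^{n-1}(E_j\sm E_{j+1})\le C\,C_0^{\,j}\vartheta^{-(n-2)j}r_j^{n-1}\le C(C_0\vartheta)^j .
\]
Summing over $j$ proves the theorem.
\end{proof}

\section{Absence of degenerate points for \texorpdfstring{$s<1/2$}{s<1/2}}\label{sec:half}

We first show that horizontal derivatives control the energy whenever the frequency is pinched relative to its own size.

\begin{lemma}\label{lem:pinch}
Let $s<1/2$ and $\bar N<2s$. There are $\tau_1,c>0$ such that the following holds. If $0<t\le\bar N$ and
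\begin{equation}\label{eq:pinch}
|A_x-t|\le\tau_1t\ \text{ on }[r,8r],\qquad\int_r^{8r}\frac{P_x(\rho;t)}{H_x(\rho)}\frac{d\rho}\rho\le\tau_1t,
\end{equation}
then the largest eigenvalue of $Q_{x,r}$ is at least $ct$.
\end{lemma}

\begin{proof}
Suppose not. Take counterexamples $v_k=v_{x,r}$, with constants $\tau_1,c\to0$ and $t_k\to t_\infty\le\bar N$. Let $f_k=(v_k-\bar v_k)/\sqrt{t_k}$, where $\bar v_k$ is the mean of $v_k$ on $B_8$. Both sequences are bounded in $H^1(B_8)$. Let $v\ne0$ and $f$ be their weak limits along a subsequence.

There are bounded vectors $p_k\in\R^n$ with $\n_xf_k-p_kv_k\to0$ in $L^2(\cA)$, and we may assume $p_k\to p$. By Lemma \ref{lem:vertical}, $f_k\to f$ strongly in $H^1_{\rm loc}(\cA)$. Moreover,
\[
\int_{B_\rho}|\n f_k|^2dm=(1+o(1))\rho^{n-2s}H_0(v_k;\rho)\qquad\text{for }1\le\rho\le8 .
\]
Here $H_0\ge1$ is nondecreasing and $n>2s$. So the energy of $f_k$ in $B_{7/2}\sm B_{5/2}$ is bounded below, and $f$ is not constant in $\cA$.

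If $t_\infty=0$, then $v$ is constant and \eqref{eq:pinch} gives $X\cdot\n f=0$. Since $\n_xf=pv$ is constant, $f$ is constant in $\cA$, a contradiction. If $t_\infty>0$, then $v$ is homogeneous of degree $t_\infty$ in $\cA$, and $\n_xv=\sqrt{t_\infty}\,p\,v$. Hence $p=0$, and $v$ is a nonzero multiple of $|y|^{t_\infty}$. This does not solve $Lv=0$ off the thin space, because $0<t_\infty<2s$.
\end{proof}

\begin{theorem}\label{thm:half}
If $s<1/2$, then $\Sigma^H$ is empty.
\end{theorem}

\begin{proof}
Suppose that $0\in\Sigma^H$, and take $v_k\rightharpoonup v$ as in Lemma \ref{lem:high}. In this proof all quantities refer to $v_k$. Let $\mu_k=Lv_k$, and let $\nu_k$ be the rescaled volume defect, so that $K_x(\rho)=\rho^{2s-n}\nu_k(B_\rho'(x))$. We know that $\nu_k(B_2')\to0$.

\emph{Step 1: typical points.} The degree of $v$ is less than $2s$. Comparing $B_1(x)$ with $B_{1+|x|}$, we find $\rho_*\in(0,1)$ and $N_*<2s$ such that $A_x(1)\le N_*$ for all $x\in B'_{\rho_*}$ and large $k$. By Harnack's inequality $Lv\ne0$. By homogeneity, $\mu_k(B'_{\rho_*})\ge2c_*$ for some $c_*>0$ and all large $k$. The Besicovitch covering theorem gives $\eta_k\to0$ and sets $E^k\subset B'_{\rho_*}$ of zeros of $v_k$ such that
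\begin{equation}\label{eq:typical}
\mu_k(E^k)\ge c_*,\qquad\nu_k(B_\rho'(x))\le\eta_k\,\mu_k(B_\rho'(x))\quad\text{for }x\in E^k,\ \rho\le1 .
\end{equation}

Fix a small $\delta>0$. We will show that $\mu_k(E^k)\le C\delta$ for large $k$, with $C$ independent of $\delta$. This contradicts \eqref{eq:typical}. For $x\in E^k$ we use only radii $\rho\le1$ with $H_x(\rho)\ge\delta^2$. Below, $o(1)$ refers to $k\to\infty$, and it is uniform in $x$ and $\rho$.

\emph{Step 2: almost monotonicity.} Put $q(\rho)=\rho^{2s-n}\mu_k(B_\rho'(x))$. Up to a constant factor, $q(\rho)/\rho$ is the derivative of the weighted spherical mean of $v_k$ about $x$. So $\sup q+\int_0^1q\,d\rho/\rho\le C$. By \eqref{eq:typical}, $\sup V+\int V\,d\rho/\rho=o(1)$ on our range of radii. By \eqref{eq:freq},
\begin{equation}\label{eq:almost}
\rho(A-V)'\ge2P(\rho;A)/H-2sV .
\end{equation}
In particular $A\le\bar N:=(N_*+2s)/2$ for large $k$.

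We also need a bound on $V$ relative to $A$. Let $\tilde v\ge v_k$ be the $L$-harmonic replacement of $v_k$ in $B_{2\rho}(x)$. Since $v_k=0$ on the support of $\mu_k$, Harnack's inequality gives
\[
\int_{B_{2\rho}(x)}|\n v_k|^2dm\ge\int_{B_{2\rho}(x)}|\n(\tilde v-v_k)|^2dm=\int_{B'_{2\rho}(x)}\tilde v\,d\mu_k\ge c\sqrt{H(\rho)}\,\mu_k(B_\rho'(x)).
\]
With \eqref{eq:typical}, this yields $V(\rho)\le C\eta_k\delta^{-3}A(2\rho)$ for $\rho\le1/2$. Define
\[
\alpha(\rho)=\max_{\rho\le t\le1}\frac\rho t\,A(t),\qquad\text{so that}\qquad V(\rho)\le o(1)\,\alpha(\rho)\quad\text{for }\rho\le1/2 .
\]
Choose $\vartheta\le1/16$ with $C_0\vartheta^{a/2}\le1/2$. This is possible because $a=1-2s>0$. Integrating \eqref{eq:almost}, we find
\begin{equation}\label{eq:alpha}
\alpha(\rho')\le(1+o(1))\,\alpha(\rho)\qquad\text{for }\vartheta\rho\le\rho'\le\rho\le1/2 .
\end{equation}

\emph{Step 3: good scales.} Let $r_i=\vartheta^i/16$, and let $\tau>0$ be small. Call $i$ good for $x$ if $\alpha(r_i/2)\ge(1-\tau)t$, where $t=\alpha(8r_i)$. By \eqref{eq:alpha}, the maximum defining $\alpha(r_i/2)$ is then attained in $[r_i/2,r_i]$. So $A\ge(1-\tau)t$ somewhere in that interval, while $A(8r_i)\le t$. Now \eqref{eq:almost} and Lemma \ref{lem:freq} give \eqref{eq:pinch} for $r=r_i$, with $C\tau$ in place of $\tau_1$.

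Suppose that $i$ is good both for $x$ and for some $z\in B'_{r_i}(x)$. By \eqref{eq:twopoint},
\[
Q_{x,r_i}\Big(\frac{z-x}{r_i}\Big)\le C\tau\,\frac{D_x(5r_i)+D_z(5r_i)}{H_x(r_i)}\le C\tau\,\frac{D_x(6r_i)}{H_x(r_i)}\le C\tau t .
\]
By Lemma \ref{lem:pinch}, all such $z$ lie within distance $C\sqrt\tau\,r_i$ of one hyperplane of $\R^n$. We fix $\tau$ so small that this lemma applies and $C\sqrt\tau\le\vartheta$.

\emph{Step 4: covering.} Let $\kappa>0$. For $x\in E^k$ we have $H_x(0+)=0$, and $\int A\,d\rho/\rho=\log2$ over the interval on which $\delta^2\le H_x\le4\delta^2$. For small $\delta$ this interval lies in $(0,1/2)$. It contains a radius $\rho_x$ with $A(\rho_x)\ge\frac\kappa2\rho_x^\kappa$. Since $v_k$ is a subsolution,
\begin{equation}\label{eq:mass}
\mu_k(B'_{\rho_x/2}(x))\le C\rho_x^{n-2s}\sqrt{H_x(\rho_x)}\le C\delta\rho_x^{n-2s}.
\end{equation}
Let $E_j$ be the set of $x\in E^k$ with $8r_{j+1}<\rho_x\le8r_j$. Suppose that $\ell$ of the indices $i<j$ are not good for some $x\in E_j$. By \eqref{eq:alpha},
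\[
\frac\kappa2(8r_{j+1})^\kappa\le\alpha(\rho_x)\le(1-\tau)^\ell(1+o(1))^{j+1}.
\]
Choosing $\kappa$ small in terms of $n,s,\tau,\vartheta$, and then $k$ large, we get $n\ell\le aj/2+C$. The constant does not depend on $\delta$.

Apply Lemma \ref{lem:cover} to $E_j$ with $d=n-1$, and subdivide each ball a bounded number of times. This covers $E_j$ by $C\,C_0^{\,j}\vartheta^{-(n-1+a/2)j}$ balls of the type in \eqref{eq:mass}. Since $n-2s=n-1+a$,
\[
\mu_k(E^k)\le C\delta\sum_j\big(C_0\vartheta^{a/2}\big)^j\le C\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (ii) follows from Propositions \ref{prop:flat} and \ref{prop:subspace} and Theorem \ref{thm:rect}. In particular $\Gamma$ has Hausdorff dimension at most $n-1$, so (i) follows from Corollary \ref{cor:top}.

For (iii), the H\"older bound gives $Lu(B_r(x))\le Cr^{n-s}$ for $x\in Z$, locally uniformly. As $n-s>n-1$, we have $Lu(\Gamma)=0$. In the interior of $Z$, the measure is absolutely continuous by \eqref{eq:odd}.

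Part (iv) follows from Proposition \ref{prop:density}, Corollary \ref{cor:top} and Theorems \ref{thm:measure} and \ref{thm:half}.
\end{proof}

\section{Application to a compactness result}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
By Lemma \ref{lem:cpt}, every subsequence has a further subsequence converging to a variational solution $(u,\chi)$. By Theorem \ref{thm:main}, $\chi=\chi_{\{u>0\}}$. Hence the whole sequence $\chi_k$ converges.

Let $x_k\in\Gamma(u_k)$ converge to $x\in B_1'$. Then $u(x)=0$, and $\theta(x)\ge1/2$ by Proposition \ref{prop:density}. Since $\chi=\chi_{\{u>0\}}$, it follows that $x\in\Gamma(u)$.

Conversely, suppose that a thin ball misses $\Gamma(u_k)$ for infinitely many $k$. For each such $k$, the trace of $u_k$ on this ball is either identically zero or everywhere positive. By Harnack's inequality, the same is true of $u$. So the ball misses $\Gamma(u)$.
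\end{proof}

\section{Application to a singular perturbation problem}\label{sec:pert}

\begin{proof}[Proof of Theorem \ref{thm:pert}]
By Theorem \ref{thm:pss}, the functions $u_\e$ are locally bounded in $C^{0,s}$. Hence $[\chi_\e]_{C^{0,s}}\le C/\e$ locally. The measure $Lu_\e=2\e^{-1}\beta(u_\e/\e)\,dx$ is nonnegative and supported in $\{y=0,\ u_\e\le\e\}$. The pair $(u_\e,\chi_\e)$ satisfies \eqref{eq:inner}, which is the domain variation identity for \eqref{eq:eps}; see \cite{PSS}.

By Lemma \ref{lem:cpt}, a subsequence converges strongly to a pair $(u,\chi)$ satisfying \eqref{eq:inner}. Near any point where $u>0$, we have $Lu_\e=0$ and $\chi_\e=1$ for small $\e$. The measures $Lu_\e$ are locally bounded. Therefore, for fixed $t\in(0,1/2)$, the set $\{x:t<u_\e(x,0)/\e<1-t\}$ has measure $O(\e)$ in each compact subset of $B_1'$. It follows that $\chi\in\{0,1\}$ a.e.

Thus $(u,\chi)$ is a variational solution, and Theorem \ref{thm:main} applies unless $u(\cdot,0)\equiv0$. It identifies the limit $\chi$, so no passage to a further subsequence is needed.
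\end{proof}

\end{document}
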